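\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\sL}{\mathfrak{s}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\langle #1\rangle}

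\begin{document}

\title[Convex domains with $C^2$ boundary]{Convex domains with $C^2$ boundary and non-compact automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a bounded convex domain has $C^2$ boundary without analytic discs, then its automorphism group is either compact or has finitely many components and is locally the product of $\mathrm{SU}(k,1)$ and a compact group. In the second case the domain is biholomorphic to a quasi-balanced domain and its limit set is a sphere. No finite type condition is needed, and nothing is assumed about how orbits approach the boundary. The regularity is sharp: for $C^{1,1}$ boundaries the limit set can be a single point.
\end{abstract}

\maketitle

\section{Introduction}

The biholomorphisms of a bounded domain $\Omega\subset\Cb^d$ form a Lie group $\Aut(\Omega)$ whose action on $\Omega$ is proper. So this group is non-compact exactly when the \emph{limit set} $\Lc(\Omega)$, which consists of the boundary accumulation points of all orbits, is non-empty. It is a long-standing problem to describe the domains with regular boundary for which this happens, see the survey~\cite{IK99}.

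By work of Wong and Rosay~\cite{W77,R79}, a strongly pseudoconvex limit point forces $\Omega$ to be biholomorphic to the ball. Their theorem needs only two derivatives of the boundary. At weakly pseudoconvex points one usually assumes much more. For example, Bedford and Pinchuk~\cite{BP94} treat convex domains with $C^\infty$ boundary of finite type. For finitely smooth boundaries, Isaev and Krantz~\cite{IK97} handled the Reinhardt domains. For general convex domains, rescaling produces a one-parameter group of automorphisms~\cite{F89,K04}.

The closest earlier result to ours is due to Zimmer. If $\Omega$ is convex with $C^1$ boundary, call the intersection of $\partial\Omega$ with a complex tangent hyperplane a \emph{closed complex face}.

\begin{theorem}[Zimmer~\cite{Z21}]\label{thm:Z}
Let $\Omega$ be a bounded convex domain whose boundary is $C^{1,\epsilon}$, and assume that $\Lc(\Omega)$ meets two distinct closed complex faces. Then $\Aut(\Omega)$ has finitely many components. Its identity component is the almost direct product of a compact group and a non-compact simple Lie group of real rank one with finite center. Moreover, $\Lc(\Omega)$ is homeomorphic to a sphere.
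\end{theorem}

The same hypothesis on faces appears in~\cite{Z17}. It rules out from the start that $\Aut(\Omega)$ is $\Rb$, a Heisenberg group, or some other group all of whose orbits tend to one point. The classification problem for convex domains therefore leads to the following.

\begin{question}\label{q}
How regular must the boundary of a convex domain be for non-compactness of $\Aut(\Omega)$ to imply that $\Lc(\Omega)$ meets two closed complex faces?
\end{question}

We answer this question for domains whose boundary contains no non-constant analytic disc, and in particular for all strictly convex domains. The answer is $C^2$.

\begin{theorem}\label{thm:main}
Suppose $\Omega\subset\Cb^d$ is a bounded convex domain with $C^2$ boundary and $\Aut(\Omega)$ is non-compact. If $F$ is a closed complex face which contains no non-constant analytic disc, then $\Lc(\Omega)\not\subset F$.
\end{theorem}

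This leads to the following structure theorem.

\begin{theorem}\label{thm:structure}
Suppose $\Omega\subset\Cb^d$ is a bounded convex domain with $C^2$ boundary and $\partial\Omega$ contains no non-constant analytic disc. If $\Aut(\Omega)$ is non-compact, then:
\begin{enumerate}
\item $\Aut(\Omega)$ has finitely many components, and its identity component is the almost direct product of a compact group and a finite cover of $\mathrm{PU}(k,1)$ for some $k\geq 1$,
\item $\Lc(\Omega)$ is homeomorphic to a sphere, and
\item $\Omega$ is biholomorphic to a bounded quasi-balanced domain.
\end{enumerate}
\end{theorem}

Here a domain is \emph{quasi-balanced} if there are positive integers $m_1,\dots,m_d$ such that $z\mapsto(\lambda^{m_1}z_1,\dots,\lambda^{m_d}z_d)$ maps it into itself whenever $\abs{\lambda}\leq1$.

Both theorems fail if the second derivatives of the boundary are bounded but not continuous.

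\begin{proposition}\label{prop:example}
For every $d\geq2$ there is a bounded strictly convex domain $\Omega\subset\Cb^d$ with $C^{1,1}$ boundary such that $\Lc(\Omega)$ is a single point.
\end{proposition}

\begin{remark}\
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:structure}, if $\Aut(\Omega)$ is amenable then it is compact.
\item We do not settle Question~\ref{q} for faces which contain analytic discs. By Theorem~\ref{thm:main}, this is the only case that remains for $C^2$ boundaries.
\end{enumerate}
\end{remark}

\subsection{Outline of the proofs}

As in Bedford and Pinchuk~\cite{BP94}, we first construct a parabolic vector field by rescaling and then study it near its fixed point. Their second step relies on Taylor expansions of the field at the boundary. These are not available to us, and all our arguments take place inside $\Omega$.

Suppose $\Lc(\Omega)\subset F$. Every divergent sequence of automorphisms turns the inward normal direction into a holomorphic vector field on $\Omega$. We show that all these fields commute, and then that they are all equal to a single $\Aut(\Omega)$-invariant field $Y$.

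The central point is Lemma~\ref{lem:slide}. Take an orbit point at distance $\delta$ from the boundary and slide it parallel to the boundary for a Euclidean length of order $\sqrt{\delta}$. In the Kobayashi distance this can be a very long way. But because the boundary is $C^2$, the rescaled domain hardly changes along the path. A connectedness argument then shows that the whole path stays near the orbit, and so $Y$ is almost constant along it. This contradicts the fact that $Y$ vanishes to second order at $F$.

\section{Preliminaries}

\subsection{Notations}

Until the last section, $\Omega\subset\Cb^d$ is a bounded convex domain with $C^2$ boundary and $z_0\in\Omega$ is a base point. Further:
\begin{enumerate}
\item $G=\Aut(\Omega)$, and $\gL$ is its Lie algebra, viewed as the space of complete holomorphic vector fields. By Liouville's theorem $\gL\cap i\gL=0$. A sequence in $G$ is \emph{divergent} if it leaves every compact set.
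\item $K_\Omega$ and $k_\Omega$ are the Kobayashi distance and metric. They are normalized so that $k_{\Hb}(\zeta;v)=\abs{v}/(2\Real\zeta)$ on $\Hb=\{\Real\zeta>0\}$.
\item $\delta:\Cb^d\to\Rb$ is the signed distance to $\partial\Omega$, positive on $\Omega$. It is concave, and it is $C^2$ near $\partial\Omega$. Its gradient there is the inward unit normal $\nu$.
\item For $\xi\in\partial\Omega$ we set $\ell_\xi(z)=\ip{z-\xi,\nu(\xi)}$, using the standard Hermitian product. Then $\delta\leq\Real\ell_\xi$ on $\Cb^d$. If $\xi$ is a closest boundary point to $p\in\Omega$, then $\ell_\xi(p)=\delta(p)$.
\end{enumerate}
Vectors in $\Cb^d$ are identified with constant vector fields, and $\varphi^*Z=(D\varphi)^{-1}(Z\circ\varphi)$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Estimates on convex domains}

If $f:\Omega\to\Hb$ is holomorphic, then $\Real f(p)\geq e^{-2K_\Omega(p,q)}\Real f(q)$. Applying this to the functions $\ell_\xi$ gives
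\begin{equation}\label{eq:harnack}
\delta(p)\geq e^{-2K_\Omega(p,q)}\delta(q).
\end{equation}
There is $\rho>0$ such that $\Omega$ has an interior tangent ball of radius $\rho$ at every boundary point. With~\eqref{eq:harnack} this gives the standard estimate
\begin{equation}\label{eq:dist}
c\,\delta(p)\leq e^{-2K_\Omega(z_0,p)}\leq C\delta(p).
\end{equation}
For $p\in\Omega$ near $\partial\Omega$, the tangent balls also give
\begin{equation}\label{eq:metric}
k_\Omega(p;v)\leq \frac{\abs{\ip{v,\nu(p)}}}{\delta(p)}+C\frac{\norm{v}}{\sqrt{\delta(p)}}.
\end{equation}
The ball of radius $\rho$ centered at $p+(\rho-\delta(p))\nu(p)$ lies in $\{\Real\ell_\xi>0\}$, and so
\begin{equation}\label{eq:normal}
\norm{\nu(p)-\nu(\xi)}^2\leq C\Real\ell_\xi(p)\quad\text{for all }\xi\in\partial\Omega.
\end{equation}

In any convex domain $D$, let $r_D(p;v)$ be the largest $r$ with $p+r\Db v\subset D$. This is a concave function of $p$, and by Graham~\cite{G91}
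\begin{equation}\label{eq:graham}
\frac{1}{2r_D(p;v)}\leq k_D(p;v)\leq\frac{1}{r_D(p;v)}.
\end{equation}

\subsection{Rescaling}

Convergence of convex domains refers to the local Hausdorff topology.

\begin{theorem}[Frankel~\cite{F89,F91}]\label{thm:frankel}
Let $\varphi_n\in G$.
\begin{enumerate}
\item If $A_n(z)=D\varphi_n(z_0)^{-1}(z-\varphi_n(z_0))$, then a subsequence of $A_n\Omega$ converges to a convex domain which contains $0$ and contains no complex line.
\item Suppose $B_n$ are complex affine automorphisms of $\Cb^d$ and $B_n\Omega$ converges to such a domain $D$. If $K_\Omega(\varphi_n(z_0),B_n^{-1}(0))$ is bounded, then a subsequence of $B_n\varphi_n$ converges locally uniformly to a biholomorphism $\Omega\to D$, and the inverses converge to its inverse.
\end{enumerate}
\end{theorem}

\subsection{Functions on the half-plane}

We call a scalar or vector valued function \emph{tempered} if it is holomorphic near $\overline{\Hb}$ and has polynomial growth on $\overline{\Hb}$. By the Phragm\'en--Lindel\"of principle, a tempered function which is $O((1+\abs{\zeta})^N)$ on $i\Rb$ obeys the same bound on $\overline{\Hb}$, with a comparable constant. If $N=0$, it is the Poisson integral of its boundary values. Also, if $h\geq0$ is harmonic near $\overline{\Hb}$, then
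\begin{equation}\label{eq:poisson}
\frac1\pi\int_{\Rb}\frac{S\,h(is)}{S^2+s^2}\,ds\leq h(S)\quad\text{for all }S>0.
\end{equation}

\begin{lemma}\label{lem:reflection}
Suppose $m$ is tempered, $\Real m(is)\to+\infty$ and $\arg m(is)\to0$ as $\abs{s}\to\infty$, and $\abs{\arg m(is)}/\abs{s}$ is integrable at infinity. Then $\abs{m(S)}\geq cS^2$ for all large real $S$.
\end{lemma}

\begin{proof}
After adding a large positive constant to $m$, we may assume that $m$ has no zeros on $i\Rb$ and that $\alpha(s)=\arg m(is)$ satisfies $\abs{\alpha}\leq\pi/4$. Define
\begin{align*}
h(\zeta)=\frac{i}{\pi}\int_{\Rb}\frac{\alpha(s)}{\zeta-is}\,ds.
\end{align*}
Then $h$ is holomorphic on $\Hb$ and continuous on $\overline{\Hb}$. Its imaginary part is the Poisson integral of $\alpha$, and $h(S)\to0$ as $S\to\infty$.

The function $P=me^{-h}$ is positive on $i\Rb$, so it extends by reflection to an entire function. Since $\Real e^{-2h}\geq0$, we have $\abs{e^{-h(\zeta)}}\leq C(1+\abs{\zeta})/\sqrt{\Real\zeta}$. So the circular means of $\abs{P}$ grow polynomially, and $P$ is a polynomial. Its degree is even because it is positive on $i\Rb$.

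If $P$ were constant, then $\Real m$ would be positive on $\overline{\Hb}$, and~\eqref{eq:poisson} would give $\Real m(S)\to\infty$. This contradicts $h(S)\to0$. So $\deg P\geq2$.
\end{proof}

\section{Vector fields obtained from the normal direction}

For a divergent sequence $\varphi_n\in G$ write $p_n=\varphi_n(z_0)$, $\delta_n=\delta(p_n)$ and $\nu_n=\nu(p_n)$. We call $(Y,\psi)$ a \emph{normal pair} if, for some such sequence,
\begin{align*}
Y=\lim_{n\to\infty}\delta_n\varphi_n^*\nu_n\quad\text{and}\quad\psi=\lim_{n\to\infty}\frac{\delta\circ\varphi_n}{\delta_n}
\end{align*}
locally uniformly on $\Omega$. Then $\psi(z_0)=1$, and $\psi$ satisfies~\eqref{eq:harnack} in place of $\delta$. In particular $\psi\geq c\delta$.

The flow in the next proposition is the one used by Frankel~\cite{F89} and Kim~\cite{K04}. Part (4) is a form of Julia's lemma, compare~\cite{A89}.

\begin{proposition}\label{prop:normal}
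Every divergent sequence has a subsequence which defines a normal pair. If $(Y,\psi)$ is a normal pair and $\Phi_\zeta$ is the complex flow of $Y$, then:
\begin{enumerate}
\item $\Phi_\zeta(p)$ is defined for $\Real\zeta>-\psi(p)$, and $\psi\circ\Phi_\zeta=\psi+\Real\zeta$. So $iY\in\gL$ and $k_\Omega(p;Y)\leq1/(2\psi(p))$.
\item There is a holomorphic $L:\Omega\to\Hb$ with $L(z_0)=1$ and $YL=1$. So $k_\Omega(z_0;Y)=1/2$.
\item For $\zeta\in\overline{\Hb}$,
\begin{align*}
k_\Omega(p;v)\leq2\left(1+\frac{\Real\zeta}{\psi(p)}\right)k_\Omega\big(\Phi_\zeta(p);D\Phi_\zeta(p)v\big).
\end{align*}
\item There is $\eta\in\Lc(\Omega)$ such that $\Real(1/\ell_\eta)\geq c\psi$, where $c$ depends only on $\Omega$ and $z_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We pass to subsequences freely. By Theorem~\ref{thm:frankel} we have $A_n\Omega\to D$ and $A_n\varphi_n\to\Psi:\Omega\to D$, where $\Psi(z_0)=0$ and $D\Psi(z_0)=\mathrm{id}$. Let $\xi_n$ be the closest boundary point to $p_n$, and set
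\begin{align*}
e_n=\delta_n\,DA_n(\nu_n),\qquad u_n=\frac{\delta\circ A_n^{-1}}{\delta_n},\qquad\lambda_n=\frac{\ell_{\xi_n}\circ A_n^{-1}}{\delta_n}.
\end{align*}
Since $k_\Omega(z_0;e_n)=k_\Omega(p_n;\delta_n\nu_n)\in[1/2,1]$, we may assume $e_n\to e\neq0$. We have $\lambda_n(0)=1$ and $\Real\lambda_n>0$ on $A_n\Omega$. So we may assume that $\lambda_n$ converges to a complex affine function $\lambda$, and then $d\lambda(e)=1$. The $u_n$ are concave and $0<u_n\leq\Real\lambda_n$ on $A_n\Omega$. So we may assume that they converge locally uniformly on $D$ to a concave function $u$ with $u(0)=1$ and $0<u\leq\Real\lambda$.

For $y$ in a compact subset of $D$, estimate~\eqref{eq:normal} gives $\nu(A_n^{-1}y)-\nu_n\to0$. So for bounded $\zeta$, Taylor's formula gives
\begin{equation}\label{eq:taylor1}
u_n(y+\zeta e_n)=u_n(y)+\Real\zeta+o(1).
\end{equation}
Hence $u_n$ converges locally uniformly on $E=D+\Cb e$ to an extension of $u$ with $u(y+\zeta e)=u(y)+\Real\zeta$. It follows that
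\begin{align*}
D=\{y\in E:u(y)>0\}.
\end{align*}
Now $Y=\Psi^*e$ and $\psi=u\circ\Psi$ form a normal pair. Parts (1) and (2) hold with $L=\lambda\circ\Psi$.

The function $r_D(y+\zeta e;v)$ depends only on $\Real\zeta$, and it is positive and concave for $\Real\zeta>-u(y)$. So for $\zeta\in\overline{\Hb}$ it is at most $(1+\Real\zeta/u(y))\,r_D(y;v)$. With~\eqref{eq:graham} this proves (3).

For (4), assume $q_n=\varphi_n^{-1}(z_0)\to\eta$, and let $\eta_n$ be the closest boundary point to $q_n$. By~\eqref{eq:dist} we have $\delta(q_n)\leq C\delta_n$, and
\begin{align*}
\Real\frac{1}{\ell_{\eta_n}(p)}\geq\frac{e^{-2K_\Omega(p,q_n)}}{\delta(q_n)}=\frac{e^{-2K_\Omega(\varphi_n(p),z_0)}}{\delta(q_n)}\geq c\,\frac{\delta(\varphi_n(p))}{\delta_n}.
\end{align*}
Now let $n\to\infty$.
\end{proof}

Since $k_\Omega(p;v)\leq\norm{v}/\delta(p)$, the limit $Y$ does not change if $\nu_n$ is replaced by $\nu_n+o(1)$. Using the sequence $\varphi_n\gamma$ we therefore obtain:

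\begin{observation}\label{obs:translate}
If $(Y,\psi)$ is a normal pair, $\gamma\in G$ and $a=\psi(\gamma z_0)$, then $(a\,\gamma^*Y,\ a^{-1}\psi\circ\gamma)$ is a normal pair.
\end{observation}

\subsection{An estimate for the Bergman kernel}

Let $\beta_\Omega$ be the logarithm of the Bergman kernel on the diagonal. For a holomorphic vector field $Z=\sum Z^j\partial/\partial z_j$ define
\begin{align*}
\mu_Z=-\sum_j\frac{\partial Z^j}{\partial z_j}-Z\beta_\Omega.
\end{align*}
This construction commutes with biholomorphisms: $\mu_{\varphi^*Z}=\mu_Z\circ\varphi$. Moreover, $\mu_Z$ is real when $iZ\in\gL$.

\begin{lemma}\label{lem:bergman}\
\begin{enumerate}
\item For $p\in\Omega$ near $\partial\Omega$ there is a real number $\kappa(p)\leq d/\delta(p)$ such that
\begin{align*}
\abs{\mu_v(p)-\kappa(p)\ip{v,\nu(p)}}\leq C\norm{v}\delta(p)^{-1/2}\quad\text{for all }v\in\Cb^d.
\end{align*}
\item If $(Y,\psi)$ is a normal pair, then $\mu_Y(z_0)>0$.
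\item If $p\in Gz_0$ is close enough to $\partial\Omega$, then $\kappa(p)\geq c/\delta(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta\in\overline\Omega$ and $0\leq t<1$, the map $z\mapsto z+t(\eta-z)$ sends $\Omega$ into itself. By monotonicity of the Bergman kernel,
\begin{align*}
\beta_\Omega(p+t(\eta-p))+2d\log(1-t)\leq\beta_\Omega(p).
\end{align*}
Differentiating at $t=0$ gives $\Real\mu_v(p)\geq-d$ for every constant vector $v$ with $p+v\in\overline\Omega$.

Let $\kappa(p)=\Real\mu_{\nu(p)}(p)$. Taking $v=-\delta(p)\nu(p)$ shows that $\kappa(p)\leq d/\delta(p)$. If $\Real\ip{v,\nu(p)}=0$ and $\norm{v}^2=\rho\,\delta(p)$, then $p\pm v\in\overline\Omega$, so $\abs{\Real\mu_v(p)}\leq d$. This bounds the real part of the complex linear functional in (1), and so proves (1).

With $D$ and $e$ as above, the function $\zeta\mapsto\beta_D(\zeta e)$ is strictly subharmonic and depends only on $\Real\zeta$. So it is strictly convex in $\Real\zeta$. It is also non-increasing, because $D+te\subset D$ for $t\geq0$. So its derivative at $0$ is negative, which is (2).

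Finally, $\delta_n\kappa(p_n)\to\mu_Y(z_0)$ along any sequence which defines a normal pair $(Y,\psi)$. This gives (3).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section we assume, for a contradiction, that $\emptyset\neq\Lc(\Omega)\subset F$, where $F$ is a closed complex face without analytic discs.

The function $\ell_\xi$ and the vector $\nu(\xi)$ are the same for all $\xi\in F$. We call them $w$ and $X$, so that $F=\overline\Omega\cap\{w=0\}$. By Proposition~\ref{prop:normal}(4),
\begin{equation}\label{eq:julia}
\Real(1/w)\geq c\psi\quad\text{for every normal pair }(Y,\psi),
\end{equation}
with a uniform constant.

Any limit of a divergent sequence in $G$ maps $\Omega$ into $F$, and hence is constant. If $p\in Gz_0$ tends to the boundary, then $w(p)\to0$. So~\eqref{eq:normal} and Lemma~\ref{lem:bergman} give
\begin{equation}\label{eq:muX}
\begin{gathered}
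\mu_X(p)=\kappa(p)\ip{X,\nu(p)}\big(1+O(\sqrt{\delta(p)})\big),\\
\kappa(p)\asymp1/\delta(p),\qquad\norm{\nu(p)-X}\leq C\abs{w(p)}^{1/2}.
\end{gathered}
\end{equation}

We also need a remark on growth. Let $\Phi$ be the flow of a normal pair, let $p$ range over a compact set, and let $\zeta\in\overline{\Hb}$. Proposition~\ref{prop:normal}(1) gives
\begin{equation}\label{eq:growth}
e^{2K_\Omega(z_0,\Phi_\zeta(p))}\leq C(1+\abs{\zeta})^2.
\end{equation}
Together with~\eqref{eq:dist} and Proposition~\ref{prop:normal}(3), this shows that $\zeta\mapsto D\Phi_\zeta(p)^{-1}$ is tempered, locally uniformly in $p$.

\subsection{There is only one normal vector field}

\begin{lemma}\label{lem:commute}
If $(Y,\psi)$ and $(Y',\psi')$ are normal pairs, then $[Y,Y']=0$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the flow of $Y$. Apply~\eqref{eq:julia} at the point $\Phi_{is}(z_0)$ to the pair which Observation~\ref{obs:translate} produces from $(Y',\psi')$ and $\gamma=\Phi_{-is}$. This gives
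\begin{align*}
\frac{c}{\psi'(\Phi_{-is}(z_0))}\leq\Real\frac{1}{w(\Phi_{is}(z_0))}.
\end{align*}
By~\eqref{eq:poisson} the right hand side is integrable against $ds/(1+s^2)$. For each $p\in\Omega$ we have $\norm{\Phi_{is}^*Y'(p)}\leq C/\psi'(\Phi_{is}(z_0))$, with $C$ depending on $p$. So
\begin{equation}\label{eq:integrable}
\int_{\Rb}\frac{\norm{\Phi_{is}^*Y'(p)}}{1+s^2}\,ds<\infty.
\end{equation}

Since $iY$ and $iY'$ lie in the finite dimensional real Lie algebra $\gL$, we can write
\begin{align*}
\Phi_{is}^*(iY')=\sum_{a\in\Lambda}e^{as}P_a(s).
\end{align*}
Here $\Lambda\subset\Cb$ is finite and invariant under conjugation, and the $P_a$ are non-zero polynomials with coefficients in $\gL\oplus i\gL$. By analytic continuation, $\Phi_\zeta^*(iY')=\sum e^{-ia\zeta}P_a(-i\zeta)$ on $\overline{\Hb}$.

The left hand side is tempered at every point of $\Omega$, so $-ia\in(-\infty,0]$ for all $a\in\Lambda$. By symmetry $\Lambda=\{0\}$. So $\Phi_{is}^*Y'$ is a polynomial in $s$, and~\eqref{eq:integrable} forces it to be constant.
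\end{proof}

\begin{lemma}\label{lem:unique}
If $(Y_1,\psi_1)$ and $(Y_2,\psi_2)$ are normal pairs, then $Y_1=Y_2$.
\end{lemma}

\begin{proof}
The flows $\Phi^1,\Phi^2$ commute, so $\Phi_\zeta=\Phi^1_\zeta\Phi^2_\zeta$ is the flow of $Y_1+Y_2$. On a compact subset of $\Omega$ it is defined in a half-plane $\Real\zeta>-\epsilon$, so it satisfies~\eqref{eq:growth}. Applying Proposition~\ref{prop:normal}(3) twice shows that $D\Phi_\zeta(p)^{-1}$ is tempered, locally uniformly in $p$. By~\eqref{eq:julia},
\begin{equation}\label{eq:wsmall}
\abs{w(\Phi^1_a\Phi^2_b(p))}\leq\frac{C}{\max\{\Real a,\Real b\}}\quad\text{for }a,b\in\Hb.
\end{equation}
We estimate $\Phi_S^*X$ in two ways as $S\to+\infty$.

\medskip
\noindent\textbf{Step 1:} The function $m(\zeta)=\mu_{\Phi_\zeta^*X}(z_0)$ satisfies $\abs{m(S)}\geq cS^2$.

Let $g(\zeta)=\Phi_\zeta(z_0)$. Since $\abs{w}^{1/2}\leq\sqrt2\Real w^{1/2}$, estimates~\eqref{eq:poisson} and~\eqref{eq:wsmall} give
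\begin{equation}\label{eq:dini}
\int_{-S}^S\abs{w(g(is))}^{1/2}ds\leq CS^{1/2}.
\end{equation}
So the one-parameter group $\Phi_{is}$ is not relatively compact, and therefore it diverges as $\abs{s}\to\infty$.

The function $m$ is tempered and $m(is)=\mu_X(g(is))$. By~\eqref{eq:muX} and the inequality $\delta\leq\abs{w}$, we have $\Real m(is)\to\infty$ and
\begin{align*}
\abs{\arg m(is)}\leq C\abs{w(g(is))}^{1/2}\to0.
\end{align*}
Summing~\eqref{eq:dini} over dyadic intervals shows that $\abs{\arg m(is)}/\abs{s}$ is integrable at infinity. So Lemma~\ref{lem:reflection} applies.

\medskip
\noindent\textbf{Step 2:} For $j=1,2$ we have $\Phi_S^*X\wedge Y_j=o(S^2)$ locally uniformly on $\Omega$.

Let $p$ range over a compact set and let $v\in\Cb^d$. For large $\abs{s}$, split $X$ and $v$ into their complex normal and complex tangential parts at $\Phi_{is}(p)$. The wedge of the two normal parts is zero. So~\eqref{eq:metric} and~\eqref{eq:growth} give
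\begin{align*}
\norm{\Phi_{is}^*X(p)\wedge\Phi_{is}^*v(p)}\leq C\norm{v}\delta(\Phi_{is}(p))^{-3/2}\leq C\norm{v}(1+\abs{s})^3.
\end{align*}
By Phragm\'en--Lindel\"of, $\norm{\Phi_S^*X(p)\wedge\Phi_S^*v(p)}\leq C\norm{v}S^3$ for $S\geq1$. Choosing $v=Y_j(\Phi_S(p))$ yields
\begin{align*}
\norm{\Phi_S^*X(p)\wedge Y_j(p)}\leq CS^3\norm{Y_j(\Phi_S(p))}.
\end{align*}
Now $SY_j(\Phi_S(p))$ is the derivative at $0$ of the disc $\Db\ni\tau\mapsto\Phi^j_{\tau S}\Phi_S(p)$. By~\eqref{eq:wsmall}, every limit of these discs as $S\to\infty$ lies in $F$, and so is constant. Hence $SY_j(\Phi_S(p))\to0$ uniformly in $p$, which proves Step 2.

\medskip
Suppose some $2\times2$ minor $h$ of $(Y_1,Y_2)$ is not identically zero. By Step 2, $hS^{-2}\Phi_S^*X\to0$ locally uniformly. Division by a fixed non-zero holomorphic function is continuous, so $S^{-2}\Phi_S^*X\to0$ locally uniformly. This contradicts Step 1.

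Since $Y_1$ has no zeros, it follows that $Y_2=fY_1$ with $f$ holomorphic. By Lemma~\ref{lem:commute}, $Y_1f=0$, and so $\mu_{Y_2}=f\mu_{Y_1}$. Both $\mu_{Y_j}$ are real, and they are positive near $z_0$. So $f$ is a positive constant. It equals $1$ because $k_\Omega(z_0;Y_j)=1/2$.
\end{proof}

From now on we fix a normal pair $(Y,\psi)$, its flow $\Phi$, and a function $L$ as in Proposition~\ref{prop:normal}(2).

\begin{lemma}\label{lem:invariant}
$\gamma^*Y=Y$ for all $\gamma\in G$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:translate} and Lemma~\ref{lem:unique}, there is a continuous homomorphism $\chi:G\to\Rb_{>0}$ with $\chi(\gamma)\gamma^*Y=Y$. Moreover $\psi'(\gamma z_0)=\chi(\gamma)$ for every normal pair $(Y,\psi')$.

Suppose $\chi(\gamma)>1$. Then $\gamma^n$ diverges, and each of its subsequences has a further subsequence which defines a normal pair. So
\begin{align*}
\lim_{n\to\infty}\frac{\delta(\gamma^{n+1}z_0)}{\delta(\gamma^nz_0)}=\chi(\gamma)>1.
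\end{align*}
This is impossible because $\delta$ is bounded. So $\chi\equiv1$.
\end{proof}

\subsection{Sliding along the boundary}

By Taylor's formula there is $\epsilon_0>0$ with the following property. If $p\in\Omega$ is close to $\partial\Omega$ and
\begin{equation}\label{eq:admissible}
\norm{v}\leq\epsilon_0\sqrt{\delta(p)},\qquad\abs{\Real\ip{v,\nu(p)}}\leq\epsilon_0\delta(p),
\end{equation}
then $\delta(p+v)\geq\delta(p)/2$. The next lemma is the place where continuity of the second derivatives of $\delta$ is needed.

\begin{lemma}\label{lem:slide}
Suppose $\varphi_n\in G$ diverges, $p_n=\varphi_n(z_0)$, and $v_n$ satisfies~\eqref{eq:admissible} at $p_n$. Then
\begin{align*}
\lim_{n\to\infty}k_\Omega\big(p_n;Y(p_n+v_n)-Y(p_n)\big)=0.
\end{align*}
\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence. We use the objects $A_n$, $D$, $\Psi$, $E$, $e$, $u_n$, $u$, $\lambda_n$, $\lambda$ which the proof of Proposition~\ref{prop:normal} attaches to $\varphi_n$. By Lemma~\ref{lem:unique}, $\Psi_*Y=e$. We may assume that $\varphi_n$ converges to a constant $\xi\in F$. Then $D\varphi_n(z_0)\to0$, so $A_n^{-1}\to\xi$ locally uniformly on $\Cb^d$.

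\medskip
\noindent\textbf{Step 1:} The rescaled domain does not change along the path $p_n+tv_n$.

Define the concave functions $u_n^t(y)=\delta(A_n^{-1}y+tv_n)/\delta_n$. The Hessian of $\delta$ is continuous at $\xi$. So after passing to a subsequence there is a constant $a$ such that
\begin{equation}\label{eq:taylor2}
u_n^t(y)=u_n(y)+t\Theta_n(y)-at^2+o(1)
\end{equation}
uniformly for bounded $(t,y)\in\Rb\times\Cb^d$. Here $\Theta_n(y)=\Real\ip{v_n,\nu(A_n^{-1}y)}/\delta_n$. By~\eqref{eq:admissible} we also have
\begin{equation}\label{eq:upper}
u_n^t\leq\Real\lambda_n+\epsilon_0\abs{t}.
\end{equation}
Taking $t=\pm2$, we see that on each bounded set, for large $n$,
\begin{equation}\label{eq:theta}
2\abs{\Theta_n}\leq C-u_n,\qquad\text{and hence}\qquad u_n^t\leq C+\tfrac12u_n\ \text{ for }\abs{t}\leq1.
\end{equation}

So the concave functions $u_n^1$ are locally bounded on $E$, and we may assume that they converge there. Then $\Theta_n$ converges locally uniformly on $E$ to a function $\Theta$. By~\eqref{eq:taylor2}, $u+t\Theta$ is concave for every real $t$. So $\Theta$ is affine.

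The function $u-\Real\lambda$ is constant on each line $y+\Cb e$. So~\eqref{eq:upper} shows that $\Theta$ is bounded, and thus constant, on these lines. Therefore $\Theta=\Real T$ for a complex affine function $T$ with $dT(e)=0$. Define complex affine automorphisms
\begin{align*}
\Sigma_t(y)=y+(tT(y)-at^2)e,\qquad B_{n,t}(z)=\Sigma_tA_n(z-tv_n).
\end{align*}
Then $\Sigma_t(E)=E$ and $u\circ\Sigma_t=u+t\Theta-at^2$.

We claim that $B_{n,t_n}\Omega\to D$ for every sequence $t_n\in[0,1]$. We have $B_{n,t}\Omega=\{u_n^t\circ\Sigma_t^{-1}>0\}$, and $u_n^{t_n}\circ\Sigma_{t_n}^{-1}\to u$ locally uniformly on $E$. By convexity, it remains to check that no limit point of these domains lies outside $\overline E$.

By~\eqref{eq:theta}, it is enough to show that $y\in\overline E$ whenever $y_n\to y$ and $u_n(y_n)\geq-R$. Since $A_n^{-1}\to\xi$, formula~\eqref{eq:taylor1} now holds on all bounded subsets of $\Cb^d$. So $u_n(y_n+(R+1)e_n)>0$ for large $n$. Hence $y+(R+1)e\in\overline D$, which proves the claim.

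\medskip
\noindent\textbf{Step 2:} The path stays near the orbit.

For large $n$, the points $q_{n,t}=B_{n,t}^{-1}(0)$ with $t\in[0,1]$ form a path in $\Omega$ which starts at $p_n\in Gz_0$. We claim that $K_\Omega(q_{n,1},Gz_0)\leq1$ for large $n$.

If not, then along a subsequence there are $t_n$ with $K_\Omega(q_{n,t_n},Gz_0)=1$. Pick $\gamma_n\in G$ with $K_\Omega(q_{n,t_n},\gamma_nz_0)\leq2$. By Step 1 and Theorem~\ref{thm:frankel}, we may assume that $B_{n,t_n}\gamma_n$ converges to a biholomorphism $\Psi':\Omega\to D$. Then
\begin{align*}
\gamma_n^{-1}q_{n,t_n}\to(\Psi')^{-1}(0)=(\Psi')^{-1}\Psi(z_0)\in Gz_0.
\end{align*}
This contradicts $K_\Omega(q_{n,t_n},Gz_0)=1$.

\medskip
By Step 2 and Theorem~\ref{thm:frankel}, there are $\gamma_n\in G$ such that a subsequence of $B_{n,1}\gamma_n$ converges to a biholomorphism $\Psi':\Omega\to D$. Using Lemma~\ref{lem:invariant} twice,
\begin{align*}
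(B_{n,1})_*Y=(B_{n,1}\gamma_n)_*Y\to\Psi'_*Y=\Psi_*Y=e
\end{align*}
on $D$. The point $B_{n,1}(p_n+v_n)=\Sigma_1(0)$ lies in $D$, because $u(\Sigma_1(0))=\lim u_n^1(0)\geq1/2$. Evaluating at this point and using $D\Sigma_1(e)=e$, we get $DA_n(Y(p_n+v_n))\to e$. On the other hand, $DA_n(Y(p_n))=Y(z_0)=e$. Since $k_\Omega(p_n;v)=k_\Omega(z_0;DA_n(v))$, the lemma follows.
\end{proof}

\subsection{The contradiction}

Let $g(\zeta)=\Phi_\zeta(z_0)$. Since $L(g(\zeta))=1+\zeta$, the map $g$ embeds $\{\Real\zeta>-1\}$ isometrically in $\Omega$. So by~\eqref{eq:dist}
\begin{equation}\label{eq:deltag}
\delta(g(\zeta))\asymp\frac{1+\Real\zeta}{(1+\abs{\zeta})^2}\quad\text{on }\overline{\Hb}.
\end{equation}
Consider the tempered function $b=(XL)\circ g$. We will obtain two incompatible estimates for $b(S)$ as $S\to+\infty$.

\medskip
\noindent\textbf{Step 1:} $\abs{b(S)}\geq cS^2$ for large $S$.

As $\abs{s}\to\infty$ we have $\nu(g(is))\to X$. So Lemma~\ref{lem:unique} gives $\delta(g(is))\Phi_{is}^*X\to Y$. Applying $dL(z_0)$ shows that $\delta(g(is))b(is)\to1$. By~\eqref{eq:deltag}, the function $b/(1+\zeta)^2$ is therefore bounded, and its real part is at most $-c$ far out on $i\Rb$. The Poisson formula now gives the claim.

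\medskip
\noindent\textbf{Step 2:} We slide the disc $g$ along the boundary.

Let $m(\zeta)=\mu_{\Phi_\zeta^*X}(z_0)$, so that $m(is)=\mu_X(g(is))$. For $A>0$ set
\begin{align*}
\sigma(\zeta)=\frac{A}{1+\zeta}-\frac{m(\zeta)}{(1+\zeta)^2}.
\end{align*}
By~\eqref{eq:muX} and~\eqref{eq:deltag}, for large $\abs{s}$ we have
\begin{equation}\label{eq:sigma}
\sigma(is)=\frac{\kappa(g(is))}{s^2}\ip{X,\nu(g(is))}\big(1+O(\abs{s}^{-1})\big),\qquad\kappa(g(is))\asymp s^2.
\end{equation}
Fix $A$ so large that $\Real\sigma\geq c$ on all of $i\Rb$. Since $\sigma$ is tempered and bounded on $i\Rb$, we get $c\leq\Real\sigma\leq\abs{\sigma}\leq C$ on $\overline{\Hb}$. Define
\begin{align*}
v(\zeta)=\frac{X}{(1+\zeta)\sigma(\zeta)},\qquad g_t=g+tv.
\end{align*}
Then $\norm{v(is)}=O(\abs{s}^{-1})$, and~\eqref{eq:sigma} shows that $\Real\ip{v(is),\nu(g(is))}=O(s^{-2})$.

So there is $t_0>0$ such that, for real $t$ with $\abs{t}\leq t_0$ and for large $\abs{s}$, the vector $tv(is)$ satisfies~\eqref{eq:admissible} at $g(is)$. After decreasing $t_0$, we have $\delta(g_t(is))\geq c/(1+s^2)$ for all real $s$. Since $g_t$ is bounded and holomorphic and $\delta$ is concave, the Poisson formula gives
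\begin{align*}
\delta(g_t(\zeta))\geq c\Real\frac{1}{1+\zeta}\quad\text{on }\overline{\Hb}.
\end{align*}
In particular, $g_t(\overline{\Hb})\subset\Omega$.

\medskip
\noindent\textbf{Step 3:} $b(S)=o(S^2)$.

Define
\begin{align*}
h(t,\zeta)=dL(g(\zeta))\big(Y(g_t(\zeta))\big).
\end{align*}
Fix a real $t$ with $\abs{t}\leq t_0$. The function $h(t,\cdot)$ is tempered, because $\norm{Y}\leq C/\psi\leq C/\delta$. The Schwarz lemma gives
\begin{equation}\label{eq:dL}
\abs{dL(g(\zeta))(Z)}\leq2(1+\Real\zeta)\,k_\Omega(g(\zeta);Z)\quad\text{for }Z\in\Cb^d.
\end{equation}
Since $YL=1$, Lemma~\ref{lem:slide} shows that $h(t,is)\to1$ as $\abs{s}\to\infty$. So $h(t,\cdot)$ is bounded, and
\begin{equation}\label{eq:limit}
\lim_{S\to\infty}h(t,S)=1\quad\text{for real }\abs{t}\leq t_0.
\end{equation}

Now let $t$ be complex. By~\eqref{eq:deltag} there is $t_1>0$ such that $\norm{tv(S)}\leq\delta(g(S))/2$ whenever $\abs{t}<t_1$ and $S\geq1$. Then $K_\Omega(g(S),g_t(S))\leq C$, so $\psi(g_t(S))\geq cS$. The point $g(S)$ is the midpoint of $g_t(S)$ and $g_{-t}(S)$. So~\eqref{eq:graham} and the concavity of $r_\Omega$ give
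\begin{align*}
k_\Omega\big(g(S);Y(g_t(S))\big)\leq4k_\Omega\big(g_t(S);Y(g_t(S))\big)\leq C/S.
\end{align*}
By~\eqref{eq:dL}, the holomorphic functions $h(\cdot,S)$ are uniformly bounded on $\{\abs{t}<t_1\}$. By~\eqref{eq:limit} and Vitali's theorem they converge to $1$. So $\partial_th(0,S)\to0$.

Since $X$ is constant, the derivative of $Y$ in the direction $X$ is $[X,Y]$. Also $[X,Y]L=-Y(XL)$. Therefore
\begin{align*}
\partial_th(0,S)=-\frac{b'(S)}{(1+S)\sigma(S)}.
\end{align*}
So $b'(S)=o(S)$ and $b(S)=o(S^2)$. This contradicts Step 1 and proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:structure}}

By Theorem~\ref{thm:main}, the limit set meets two closed complex faces. So Theorem~\ref{thm:Z} applies, and it gives part (2). Let $G_1$ be the simple factor and $\sL$ its Lie algebra.

A holomorphic vector field is \emph{semicomplete} if its real flow exists for all positive times. On a bounded convex domain these fields form a closed convex cone, see~\cite{A92,RS05}. So
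\begin{align*}
\Cc=\{V\in\gL:-iV\text{ is semicomplete}\}
\end{align*}
is a closed convex cone which is invariant under $\mathrm{Ad}(G)$. It contains no line because $\gL\cap i\gL=0$.

If $(Y,\psi)$ is a normal pair, then $iY\in\Cc$. This field generates a subgroup which is not relatively compact, so its $\sL$-component is non-zero. Hence its $\mathrm{Ad}(G_1)$-orbit is unbounded. Normalizing an unbounded sequence in this orbit and passing to a limit gives a non-zero nilpotent element $V\in\Cc\cap\sL$.

Average $V$ over a maximal compact subgroup of $G_1$. The result is non-zero because $\Cc$ contains no line. So the maximal compact subgroup fixes a non-zero element of $\sL$, which means that $\sL$ is of Hermitian type. Having real rank one, it is isomorphic to $\mathfrak{su}(k,1)$. This proves (1).

By the Jacobson--Morozov theorem, $V$ is tangent to a connected subgroup $H\leq G_1$ which is locally isomorphic to $\mathrm{SL}_2(\Rb)$. This subgroup is closed and has finite center. Averaging $V$ over a maximal compact subgroup $H_c\cong S^1$ of $H$ gives a generator $T$ of $H_c$ which lies in $\Cc$. A compact group of automorphisms of a bounded convex domain has a fixed point~\cite{F89}. Let $o$ be a fixed point of $H_c$. Since $-iT$ is semicomplete, $DT(o)$ has eigenvalues $-ia_1,\dots,-ia_d$ with all $a_j\geq0$.

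We claim that $o$ is the only fixed point. Identify $H/H_c$ with $\Db$, oriented so that $T$ acts on the tangent space at the origin by a negative multiple of $i$. The derivative at the origin of the orbit map $\omega_o:H/H_c\to\Omega$ is $H_c$-equivariant. Its antilinear part vanishes because $a_j\geq0$. By homogeneity, $\omega_o$ is holomorphic.

Let $o'$ be any fixed point of $H_c$. Since $\partial\Omega$ contains no discs, limits of divergent sequences in $G$ are constant. So $\omega_o-\omega_{o'}$ tends to $0$ at $\partial\Db$, and the maximum principle gives $o=o'$. The action of $H_c$ can be linearized near $o$, so it follows that all $a_j$ are positive.

Now define
\begin{align*}
f(z)=\int_{H_c}D\gamma(o)^{-1}(\gamma z-o)\,d\gamma.
\end{align*}
This map is bounded and holomorphic, $Df(o)=\mathrm{id}$, and $f$ intertwines $T$ with its linear part. Let $\phi_t$, $t\geq0$, be the flow of $-iT$. It converges to $o$ near $o$, and hence on all of $\Omega$ by Vitali's theorem.

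If $f(p)=f(q)$, then $f(\phi_tp)=f(\phi_tq)$ for all $t\geq0$. For large $t$ this gives $\phi_tp=\phi_tq$, and so $p=q$. Thus $f$ is injective. In suitable linear coordinates, its image is mapped into itself by $z\mapsto(e^{-a_1\zeta}z_1,\dots,e^{-a_d\zeta}z_d)$ for every $\zeta\in\overline{\Hb}$. The $a_j$ are commensurable because $T$ generates a circle. This proves (3). \qed

\section{The $C^{1,1}$ case}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Write points of $\Cb^d$ as $(z_1,z')$. Fix a smooth compactly supported function $P\geq0$ on $\Cb^{d-1}$ which is not identically zero. Let $Q(a,z')=\abs{a}^2P(z'/a)$ for $a\neq0$, and let $Q(0,z')=0$. Then $Q$ is smooth away from the origin and homogeneous of degree two. So it is $C^{1,1}$ with bounded second derivatives. For small $\epsilon>0$ the domain
\begin{align*}
\Omega=\left\{\abs{z_1}^2+\norm{z'}^2+\epsilon Q(1-z_1,z')<1\right\}
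\end{align*}
is therefore strictly convex with $C^{1,1}$ boundary. Away from $\xi=(1,0)$ its boundary is smooth and strongly convex.

The Cayley transform $\zeta=(1+z_1)/(1-z_1)$, $Z=z'/(1-z_1)$ maps $\Omega$ onto
\begin{align*}
\left\{\Real\zeta>\norm{Z}^2+\epsilon P(Z)\right\}.
\end{align*}
The translations $\zeta\mapsto\zeta+is$ show that $\xi\in\Lc(\Omega)$.

Suppose $\Lc(\Omega)$ contains another point. By the Wong--Rosay theorem~\cite{W77,R79}, $\Omega$ is then biholomorphic to the unit ball $\mathbb{B}$. So $k_\Omega^2$ is real analytic on $\Omega\times\Cb^d$.

We have $\Omega\subsetneq\mathbb{B}$, and the two domains agree near any point of $\partial\mathbb{B}$ at which $\norm{Z}$ is large. Small slices of $\mathbb{B}$ by complex lines near such a point are complex geodesics of $\mathbb{B}$ which lie in $\Omega$. So $k_\Omega=k_{\mathbb{B}}$ on a non-empty open subset of $\Omega\times\Cb^d$, and hence everywhere. Since $\Omega\neq\mathbb{B}$, this contradicts the completeness of $k_\Omega$. So $\Lc(\Omega)=\{\xi\}$.
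\end{proof}

\end{document}
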